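# A short self-contained proof of the Bahadur–Rao–Petrov theorem for products of random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Grama and Liu found the exact asymptotics of $\mathbb P(\log|g_n\cdots g_1x|\ge n(q+l))$ for i.i.d. invertible or nonnegative matrices. We give a short proof that treats both cases together and quotes no result on random matrices. The spectral gap is derived from one maximum principle, and the asymptotics then follow from Lévy's continuity theorem. The proof also removes the moment assumption on the inverse.

## 1. The theorem

Let $g,g_1,g_2,\dots$ be i.i.d. real $d\times d$ matrices with law $\mu$, and put $G_n=g_n\cdots g_1$. The matrices are either invertible or *allowable*, meaning nonnegative with no zero row or column. Let $\Gamma$ be the closed semigroup generated by $\operatorname{supp}\mu$ within the relevant class. We assume one of the following.

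* **(I)** The matrices are invertible and $d\ge2$. No finite union of nonzero proper subspaces is $\Gamma$-invariant (strong irreducibility). Some element of $\Gamma$ is proximal: it has an algebraically simple eigenvalue strictly larger in modulus than the others. Put $C=\mathbb R^d$.
* **(P)** The matrices are allowable, $\Gamma$ contains a strictly positive matrix, and $\mu$ is non-arithmetic. Put $C=[0,\infty)^d$.

Let $X$ be the compact space of lines spanned by nonzero vectors of $C$. We represent a line by a unit vector $x\in C$ and write $h\cdot x$ for the line of $hx$.

In (P), let $V\subset X$ be the closure of the set of Perron directions of the strictly positive elements of $\Gamma$. The law $\mu$ is *arithmetic* if there are $t>0$, $\beta\in\mathbb R$ and $\vartheta:X\to\mathbb R$ such that
$$|hx|^{it}e^{i\vartheta(h\cdot x)}=e^{i\beta}e^{i\vartheta(x)}\qquad(h\in\operatorname{supp}\mu,\ x\in V).$$
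Section 5 compares these conventions with those of [14].

Let $I_\mu=\{s\ge0:\mathbb E\|g\|^s<\infty\}$ and $s_\infty=\sup I_\mu$. Define
$$\kappa(s)=\lim_n(\mathbb E\|G_n\|^s)^{1/n},\qquad \Lambda=\log\kappa,\qquad \Lambda^*(q)=\sup_{s\in I_\mu}\,(sq-\Lambda(s)).$$
The function $\Lambda$ is convex by Hölder's inequality. For $0<\Re z<s_\infty$, put
$$P_z\varphi(x)=\mathbb E\big[|gx|^z\varphi(g\cdot x)\big],\qquad\text{so that}\qquad P_z^n\varphi(x)=\mathbb E\big[|G_nx|^z\varphi(G_n\cdot x)\big].$$

**Theorem 1.** *Assume (I) or (P), and let $0<s<s_\infty$. Then $\Lambda$ is analytic near $s$ and $\sigma_s^2:=\Lambda''(s)>0$. There are a unique probability $\nu_s$ on $X$ and a unique continuous $r_s>0$ with*
$$\nu_sP_s=\kappa(s)\nu_s,\qquad P_sr_s=\kappa(s)r_s,\qquad \nu_s(r_s)=1.$$
*Let $q=\Lambda'(s)$ and $l_n\to0$. Uniformly in $x\in X$ and $|l|\le l_n$,*
$$\mathbb P\big(\log|G_nx|\ge n(q+l)\big)=r_s(x)\,\frac{e^{-n\Lambda^*(q+l)}}{s\sigma_s\sqrt{2\pi n}}\,(1+o(1)).\tag{1}$$
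*More generally, with the same uniformity,*
$$\sigma_s\sqrt{2\pi n}\,e^{n\Lambda^*(q+l)}\,\mathbb E\big[\varphi(G_n\cdot x)\,\psi(\log|G_nx|-n(q+l))\big]\longrightarrow r_s(x)\,\nu_s(\varphi)\int_{\mathbb R} e^{-sy}\psi(y)\,dy.\tag{2}$$
*Here $\varphi$ is any bounded Borel function that is continuous $\nu_s$-a.e., and $\psi$ is any Borel function satisfying one of the following:*

* *(a) $\psi$ is a.e. continuous and $e^{-sy}\psi(y)=O(e^{-\delta|y|})$ on $\mathbb R$ for some $\delta>0$;*
* *(b) $e^{-sy}\psi(y)$ is directly Riemann integrable, and $l_n=O(n^{-1/2})$.*

### Previous results

For sums of i.i.d. real variables, (1) is due to Bahadur and Rao [1] and Petrov [13]. For invertible matrices with $l=0$, Le Page [11] proved (1) for small $s$, and Guivarc'h [7] gave (2) for compactly supported $\psi$. Buraczewski and Mentemeier [4] proved (2) for $l=0$, $\varphi=r_s$ and $\psi=1_{[0,\infty)}$, using an Edgeworth expansion.

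Formula (1) is the main theorem of Xiao, Grama and Liu [14, Theorem 2.1], who write $\bar r_s$ for our $r_s$. They assume in addition that
$$\mathbb E\big[\|g\|^{s+\alpha}\iota(g)^{-\alpha}\big]<\infty\ \text{ for some }\alpha\in(0,1),\qquad \iota(g)=\min_{x\in X}|gx|.\tag{3}$$
Their proof uses a change of measure, two-sided smoothing inequalities, a complex continuation of the smoothing kernel, the Cramér series and the saddle point method. Their later results on matrix coefficients assume either (3) [15] or that the entries in each column are comparable [16]. General results [5, 6] deduce precise large deviations from hypotheses on Laplace transforms or transfer operators, which then have to be verified.

For arbitrary $s$, the proofs I know all rest on a substantial spectral theory.

* In case (I), Guivarc'h and Le Page [8] obtain the spectral gap from simplicity of the top Lyapunov exponent of a Markov-dependent product, proved with a kernel-valued martingale. Non-arithmeticity comes from Guivarc'h and Urban [9].
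* In case (P), there is a separate theory [3, 4], using a Hilbert-type metric and the Ionescu-Tulcea–Marinescu theorem.

### What is new

The proof below replaces both that spectral theory and the argument of [14]. Its main step is Lemma 3, which obtains contraction in a few lines from a maximum principle on the space of *matrices*. The Hölder estimate (7) involves no inverse, so assumption (3) disappears. I have not found either point in the literature.

Only textbook results are quoted, chiefly Schauder–Tychonoff, Perron–Frobenius, Arzelà–Ascoli, Lévy's continuity theorem, and analytic perturbation of a simple eigenvalue.

Several ingredients are classical:

* The construction of $r_s$ follows [3, 8] and goes back to Kesten.
* The use of a maximum principle for peripheral eigenfunctions, and of a Doeblin–Fortet inequality, is standard. Our non-arithmeticity argument is in the spirit of the cross-ratio arguments of Benoist and of [9].
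* The variance argument is the ridge argument from the theory of characteristic functions [12].
* Tilting at a moving parameter appears in [5, 13].
* The positive weight with compactly supported Fourier transform is a device from Breiman [2, Chapter 10].

The lower-tail theorems of [14], for small negative $s$, have different hypotheses and are not treated here.

## 2. One maximum principle, used three times

Fix $s\in(0,s_\infty)$ and write $\kappa=\kappa(s)$. The letter $A$ denotes constants independent of $n$.

Let $\overline\Gamma$ be the closure, among all matrices, of the set of positive multiples of products of elements of $\operatorname{supp}\mu$, the empty product included. It is a semigroup that contains $\Gamma$. By left multiplication it preserves $C$, and also the cone $\mathcal M$ of matrices whose columns lie in $C$.

**Rank-one elements.** *There are a unit vector $a\in C$ and linear forms $f_1,\dots,f_N$, with no common zero in $C\setminus\{0\}$, such that the maps*
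$$\pi_j:v\mapsto f_j(v)\,a$$
*belong to $\overline\Gamma$. In case (P), $N=1$. In case (I), the $f_j$ form a basis of the dual space.*

Indeed, the normalised even powers of a proximal or strictly positive element of $\Gamma$ converge to a rank-one map $\pi=f(\cdot)a\in\overline\Gamma$. In case (P), $f$ has strictly positive coefficients by Perron–Frobenius. In case (I), the common kernel of the forms $f\circ h$, $h\in\overline\Gamma$, is a proper invariant subspace, hence zero. So these forms contain a basis, and each $\pi h$ lies in $\overline\Gamma$.

Call a function $W$ on $C$ or $\mathcal M$ *homogeneous* if $W(cv)=|c|^sW(v)$ whenever both sides are defined.

**Maximum principle.** *Let $W\ge0$ be continuous and homogeneous on $C$ or $\mathcal M$. Suppose that $\mathbb EW(gv)\le kW(v)$ for a constant $k$ and all $v$. Then the zero set of $W$ is $\overline\Gamma$-invariant.*

Indeed, if $W(v)=0$, then $W(gv)=0$ almost surely. By continuity, $W(hv)=0$ for every $h\in\operatorname{supp}\mu$. The zero set is a closed cone, so it is also invariant under products, positive multiples and limits of such $h$.

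**Lemma 2 (eigenfunction).** *There is a continuous homogeneous $r$ on $C$, positive off $0$, with $\mathbb Er(gv)=\kappa r(v)$. There is a probability $\nu$ on $X$ with $\nu P_s=\kappa\nu$. Moreover $\mathbb E\|G_n\|^s\le A\kappa^n$.*

*Proof.* Let $P_s^*$ be defined like $P_s$, with $g^{\mathsf T}$ in place of $g$. The map $\eta\mapsto\eta P_s^*/\eta(P_s^*1)$ is weakly continuous on the probabilities on $X$. By Schauder–Tychonoff, $\eta P_s^*=k\eta$ for some probability $\eta$ and some $k>0$. Put
$$r(v)=\int|\langle v,y\rangle|^s\,\eta(dy).$$
Then $\mathbb Er(gv)=kr(v)$, so the zero set of $r$ is invariant. In case (I) this set is a proper subspace. In case (P) it contains no strictly positive vector. In both cases invariance forces it to be $\{0\}$.

For $M\in\mathcal M$, put $R(M)=\sum_i r(Me_i)$, where $(e_i)$ is the standard basis. Then
$$R(M)\asymp\|M\|^s,\qquad \mathbb ER(gM)=kR(M).\tag{4}$$
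Hence $\mathbb E\|G_n\|^s\asymp k^n$, and so $k=\kappa$.

The same fixed-point argument gives a probability $\nu$ with $\nu P_s=k'\nu$. Integrating $r$ shows that $k'=\kappa$. ∎

Set $\nu_s=\nu$ and $r_s=r/\nu(r)$.

**Lemma 3 (contraction).** *Let $F\ge0$ be continuous and homogeneous on $\mathcal M$, and zero on matrices of rank one. Then $\kappa^{-n}\mathbb EF(G_n)\to0$.*

*Proof.* Put $H_n(M)=\kappa^{-n}\mathbb EF(G_nM)$ and $H=\limsup_nH_n$. Let $\omega$ be the modulus of continuity of $F$ on the unit ball of $\mathcal M$. For $M,M'$ in that ball, homogeneity and Lemma 2 give
$$|H_n(M)-H_n(M')|\le\kappa^{-n}\,\mathbb E\|G_n\|^s\;\omega(\|M-M'\|)\le A\,\omega(\|M-M'\|).$$
Also $H_n(M)\le A\|M\|^s$ on $\mathcal M$. Thus $H$ is finite, continuous and homogeneous, and it vanishes on matrices of rank one.

Since $\kappa H_{n+1}(M)=\mathbb EH_n(gM)$, the reverse Fatou lemma gives
$$\kappa H(M)\le\mathbb EH(gM).$$
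Let $c$ be the maximum of $H/R$, attained at some $M\ne0$. By (4), the maximum principle applies to $W=cR-H$, which vanishes at $M$. Choose $j$ with $\pi_jM\neq0$. Since $\pi_jM$ has rank one,
$$cR(\pi_jM)=H(\pi_jM)=0.$$
So $c=0$, and in particular $H(\mathrm{Id})=0$. ∎

**Lemma 4 (peripheral eigenfunctions).** *Let $\varphi\not\equiv0$ be continuous on $X$, with $P_{s+it}\varphi=\lambda\kappa\varphi$ for some real $t$ and some $|\lambda|=1$. Then $t=0$, $\lambda=1$, and $\varphi$ is a multiple of $r$.*

*Proof.* Extend $\varphi$ to $C$ by $\varphi(v)=|v|^{s+it}\varphi(v/|v|)$ and $\varphi(0)=0$. Then $\mathbb E\varphi(gv)=\lambda\kappa\varphi(v)$. Put $u=\varphi/r$ on $C\setminus\{0\}$, and normalise so that $\max|u|=1$.

The maximum principle applies to $r-|\varphi|$, so $Z=\{|\varphi|=r\}$ is a closed $\overline\Gamma$-invariant cone. Applying a suitable $\pi_j$ to a nonzero vector of $Z$ shows that $a\in Z$. In particular $\varphi(a)\ne0$.

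For $v\in Z\setminus\{0\}$ we have $\mathbb E[r(gv)u(gv)]=\lambda u(v)\,\mathbb Er(gv)$. This is a case of equality in the triangle inequality. Hence, using continuity,
$$u(hv)=\lambda u(v)\qquad(h\in\operatorname{supp}\mu,\ v\in Z\setminus\{0\}).\tag{5}$$
Also $u(cv)=|c|^{it}u(v)$. Taking products and limits, we get $u(hv)/u(hv')=u(v)/u(v')$ for all $h\in\overline\Gamma$ and $v,v'\in Z$ with $hv,hv'\ne0$. The choice $h=\pi_j$ yields constants $c_j$ of modulus one such that
$$u(v)=c_j|f_j(v)|^{it}\qquad(v\in Z,\ f_j(v)\ne0).\tag{6}$$

*Suppose $t\ne0$ in case (P).* The cone $Z$ is closed and invariant, so it contains the Perron vector of every strictly positive element of $\Gamma$. Then (5), conjugated if $t<0$, says that $\mu$ is arithmetic. This is a contradiction.

*Suppose $t\ne0$ in case (I).* Each line in $Z$ contains a vector $v$ with $f_j(v)=1$ for some $j$. By (6), every other coordinate $f_m(v)$ is zero or solves $|y|^{it}=c_j/c_m$. So the lines in $Z$ form a countable compact invariant subset of $X$.

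Take a minimal nonempty compact invariant subset $K$ of it. By strong irreducibility, $K$ is infinite. Its accumulation points therefore form a nonempty compact set, which is invariant because $\Gamma$ acts by homeomorphisms. By minimality $K$ is perfect, hence uncountable. This is again a contradiction.

*Thus $t=0$.* By (6), $u$ takes at most $N$ values on $Z\setminus\{0\}$. Suppose it takes more than one, so that we are in case (I). Given a value $c$, pick $v'\in Z\setminus\{0\}$ with $u(v')\ne c$, and then $j$ with $f_j(v')\ne0$. By (6), the level set $Z\cap\{u=c\}$ lies in $\ker f_j$. By (5), the spans of the level sets then form an invariant finite union of proper subspaces, which is impossible.

So $u$ is constant on $Z\setminus\{0\}$, and (5) gives $\lambda=1$. Finally, $\varphi-u(a)r$ solves the same eigenvalue equation and vanishes at $a$. We showed above that no nonzero solution does so. Hence $\varphi=u(a)r$. ∎

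## 3. The spectral gap

Fix $\varepsilon\in(0,1)$ so small that $J=(2\varepsilon,s_\infty)$ contains the given $s$. Give $X$ the metric $\mathbf d(x,y)=|x\wedge y|$, the sine of the angle. Let $B$ be the space of complex $\varepsilon$-Hölder functions on $X$, with seminorm $[\varphi]$ and norm $\|\varphi\|=\|\varphi\|_\infty+[\varphi]$.

For $\Re z\ge\varepsilon$ and $\alpha,\beta\in[0,1]$, comparing derivatives gives
$$|\alpha^z-\beta^z|\le\tfrac{|z|}{\varepsilon}|\alpha^\varepsilon-\beta^\varepsilon|\le\tfrac{|z|}{\varepsilon}|\alpha-\beta|^\varepsilon.$$
Any two lines have unit representatives with $|x-y|\le\sqrt2\,\mathbf d(x,y)$. In particular, the integral formula for $r$ shows that $r_s\in B$.

For $h\in\Gamma$ and $\Re z\in J$, put $T\varphi(x)=|hx|^z\varphi(h\cdot x)$. We claim that
$$[T\varphi]\le\|h\|^{\Re z-2\varepsilon}\,\|{\wedge^2}h\|^\varepsilon\,[\varphi]+\tfrac{2|z|}{\varepsilon}\,\|h\|^{\Re z}\,\|\varphi\|_\infty.\tag{7}$$
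To see this, order $x,y$ so that $|hx|\le|hy|$, and write
$$T\varphi(x)-T\varphi(y)=|hx|^z\big(\varphi(h\cdot x)-\varphi(h\cdot y)\big)+\big(|hx|^z-|hy|^z\big)\varphi(h\cdot y).$$
In the first term, use $\mathbf d(h\cdot x,h\cdot y)\le\|{\wedge^2}h\|\,\mathbf d(x,y)/|hx|^2$. The weight $|hx|^{\Re z}$ absorbs the denominator, because $\Re z>2\varepsilon$. In the second term, use the preceding inequality with $\alpha=|hx|/\|h\|$ and $\beta=|hy|/\|h\|$. This proves (7).

Since $\|{\wedge^2}h\|\le\|h\|^2$, (7) shows that $P_z$ is bounded on $B$, locally uniformly in the strip $\Re z\in J$. Each function $z\mapsto P_z\varphi(x)$ is holomorphic. Cauchy's estimates, applied to these functions and to their Hölder quotients, show that $z\mapsto P_z$ is holomorphic in operator norm.

**Proposition 5.** *For every $s\in J$, the following operators have spectral radius less than $\kappa(s)$: the operator $P_{s+it}$ on $B$ when $t\ne0$, and the operator $P_s$ on $B\cap\ker\nu_s$.*

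*Proof.* Let $L$ be one of these operators divided by $\kappa(s)$. Apply (7) to $h=G_n$ and take expectations. Lemma 2, together with Lemma 3 for $F(M)=\|M\|^{s-2\varepsilon}\|{\wedge^2}M\|^\varepsilon$, gives
$$\|L^n\varphi\|\le\gamma_n\|\varphi\|+A\|\varphi\|_\infty,\qquad\gamma_n\to0.$$
So the spectral radius of $L$ is at most $1$.

Suppose that $L$ has a spectral value $\lambda$ with $|\lambda|=1$. It lies on the boundary of the spectrum, so it is an approximate eigenvalue: there are $\varphi_k$ with $\|\varphi_k\|=1$ and $\|L\varphi_k-\lambda\varphi_k\|\to0$. By Arzelà–Ascoli we may assume that $\varphi_k\to\varphi$ uniformly. Then $L\varphi=\lambda\varphi$.

Fix $n$ with $\gamma_n<1$. Since $\|L^n\varphi_k\|\to1$, we get $1\le\gamma_n+A\|\varphi\|_\infty$, so $\varphi\ne0$. By Lemma 4, $t=0$ and $\varphi$ is a nonzero multiple of $r_s$. This contradicts $\nu_s(\varphi)=0$. ∎

Since $B=\mathbb Cr_s\oplus(B\cap\ker\nu_s)$, the eigenvalue $\kappa(s)$ of $P_s$ is algebraically simple and strictly dominant, with projection $\Pi_s\varphi=\nu_s(\varphi)r_s$. The convergence $\kappa(s)^{-n}P_s^n\to\Pi_s$ gives uniqueness of $\nu_s$, and Lemma 4 gives uniqueness of $r_s$.

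**Perturbation.** We use the standard perturbation theorem [10, Chapter VII, §1.3]. In a holomorphic family of bounded operators, a simple strictly dominant eigenvalue and its projection continue holomorphically. Locally, the rest of the spectrum stays in a fixed smaller disc.

For real $z$ near $s$, the dominant eigenvalue of $P_z$ is $\kappa(z)$, by Proposition 5. Hence $\Lambda$ extends holomorphically to a disc $U$ around $s$. On $U$ there are holomorphic projections $\Pi_z$ and a constant $\rho<1$ with
$$\big\|P_z^n-e^{n\Lambda(z)}\Pi_z\big\|\le A\rho^n\kappa(\Re z)^n.\tag{8}$$

**Positivity of the variance.** Since $e^{\Lambda(z)}$ is an eigenvalue of $P_z$, Proposition 5 gives
$$\Re\Lambda(z)<\Lambda(\Re z)\qquad(z\in U\setminus\mathbb R).$$
So $\Lambda$ is not affine. Write $\Lambda(s+\zeta)=\Lambda(s)+q\zeta+c\zeta^m+O(\zeta^{m+1})$, with $m\ge2$ and $c\ne0$ real. Letting $\zeta\to0$ along the ray of angle $\alpha$ gives
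$$c\cos m\alpha\le c\cos^m\alpha.$$
Choose $\alpha\in\{\pi/m,\,2\pi/m\}$ so that the left side equals $|c|$. Then $|\cos\alpha|=1$, which forces $m=2$, $\alpha=\pi$ and $c>0$. Thus $\Lambda''(s)>0$.

## 4. The asymptotics

We prove (2) under (a). Formula (1) is the special case $\varphi=1$, $\psi=1_{[0,\infty)}$. Write $\sigma=\sigma_s$.

To obtain uniformity, it suffices to treat arbitrary sequences $x_n\in X$ and $q_n\to q$. Since $\Lambda''(s)>0$, for large $n$ we have $q_n=\Lambda'(s_n)$ with $s_n\to s$. By convexity, $\Lambda^*(q_n)=s_nq_n-\Lambda(s_n)$. Put $Y_n=\log|G_nx_n|-nq_n$.

First let $0\le\varphi\in B$. Define finite positive measures $m_n$ on $\mathbb R$ by
$$\int f\,dm_n=\frac{\sigma\sqrt{2\pi n}}{r_s(x_n)}\,e^{n\Lambda^*(q_n)}\,\mathbb E\big[\varphi(G_n\cdot x_n)\,e^{s_nY_n}f(Y_n)\big].$$
Our goal is
$$\int e^{-s_ny}\psi(y)\,m_n(dy)\longrightarrow\nu_s(\varphi)\int e^{-sy}\psi(y)\,dy.\tag{9}$$

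**Step 1: Fourier transforms.** We have $\int e^{ity}m_n(dy)=\sigma\sqrt{2\pi n}\,\chi_n(t)$, where
$$\chi_n(t)=\frac{e^{-intq_n}\,P^n_{s_n+it}\varphi(x_n)}{\kappa(s_n)^n\,r_s(x_n)}.$$
For a small $\tau>0$ and $|t|\le\tau$, (8) and Taylor's formula give
$$\chi_n(t)=\exp\Big(-\tfrac n2\Lambda''(s_n)t^2+O(n|t|^3)\Big)\,\frac{\Pi_{s_n+it}\varphi(x_n)}{r_s(x_n)}+O(\rho^n).$$

Now fix $T>\tau$. For $\tau\le|t|\le T$, Proposition 5 shows that some power of $P_z/\kappa(\Re z)$ has norm below $1/2$ at $z=s+it$, and hence for all nearby $z$. By compactness, $\chi_n(t)$ is exponentially small in $n$, uniformly in this range.

Consequently, for each real $\xi$, and for each $T$ with suitable constants $A,c>0$,
$$\chi_n(\xi/\sqrt n)\to\nu_s(\varphi)e^{-\sigma^2\xi^2/2},\qquad |\chi_n(t)|\le Ae^{-cnt^2}\quad(|t|\le T,\ n\text{ large}).\tag{10}$$

**Step 2: weak convergence.** Let $p(t)=\max(1-|t|,0)^2$ and
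$$w(y)=\int p(t)e^{ity}\,dt=\frac{4(y-\sin y)}{y^3},\qquad w(0)=\tfrac23.$$
The function $w$ is continuous and strictly positive, and $w(y)\asymp(1+y^2)^{-1}$. Fix a real $\theta$. By Fubini, the substitution $t=\xi/\sqrt n$, and dominated convergence using (10),
$$\int e^{i\theta y}w(y)\,m_n(dy)=\sigma\sqrt{2\pi n}\int p(t-\theta)\chi_n(t)\,dt\longrightarrow2\pi\,p(-\theta)\,\nu_s(\varphi).\tag{11}$$
By Fourier inversion, the limit equals $\nu_s(\varphi)\int e^{i\theta y}w(y)\,dy$. Lévy's continuity theorem for finite measures now gives
$$w\,m_n\longrightarrow\nu_s(\varphi)\,w\,dy\quad\text{weakly}.$$

**Step 3: conclusion.** By (a), the functions $e^{-s_ny}\psi(y)/w(y)$ converge uniformly on $\mathbb R$ to $e^{-sy}\psi(y)/w(y)$, which is bounded and a.e. continuous. Integrating them against $w\,m_n$ gives (9).

It remains to enlarge the class of $\varphi$. By linearity we may take $\psi\ge0$. As a function of $\varphi$, the left side of (9) is then a finite positive measure on $X$. These measures converge on $B$, which contains $1$ and is dense in the continuous functions. So they converge weakly, and (9) holds for every bounded Borel $\varphi$ that is continuous $\nu_s$-a.e.

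This proves (1), and (2) under (a). ∎

Since $s_n\to s$ was arbitrary, and $\sigma_s$ and $r_s=\Pi_s1$ depend continuously on $s$, the proof also shows that (1) is uniform for $s$ in compact subsets of $(0,s_\infty)$.

## 5. Complements

Nothing in this section is needed for the proof of (1).

**Proof of (2) under (b).** As above, it suffices to take $0\le\varphi\in B$. Use the measures $m_n$ with $s_n=s$, and let $b_n=nl$, where $l$ may depend on $n$. Passing to subsequences, assume that $b_n/\sqrt n\to b$.

Let $m_n'$ be the image of $m_n$ under $y\mapsto y-b_n$. This multiplies $\chi_n(t)$ by $e^{-itb_n}$, so the computation (11) gives
$$w\,m_n'\to e^{-b^2/(2\sigma^2)}\,\nu_s(\varphi)\,w\,dy\quad\text{weakly}.$$
By (10), $\int w(y-y_0)\,m'_n(dy)\le A$ for all $y_0$ and all large $n$. So the $m_n'$-masses of unit intervals are uniformly bounded.

The directly Riemann integrable function $f(y)=e^{-sy}\psi(y)$ is bounded and a.e. continuous, and $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f|<\infty$. Truncating $f$ therefore gives
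$$\int f\,dm_n'\to e^{-b^2/(2\sigma^2)}\,\nu_s(\varphi)\int f\,dy.$$
The left side of (2) equals
$$r_s(x_n)\,e^{n(\Lambda^*(q+l)-\Lambda^*(q)-sl)}\int f\,dm_n'.$$
The exponent tends to $b^2/(2\sigma^2)$, because $(\Lambda^*)'(q)=s$ and $(\Lambda^*)''(q)=\sigma^{-2}$. This proves (2). ∎

**A restriction such as (a) or (b) is necessary.** Theorem 2.2 of the arXiv version of [14] asserts (2) for every directly Riemann integrable $e^{-sy}\psi(y)$ and every $l_n\to0$. That statement is too strong. Take $d=1$, $\log g$ standard normal, $\varphi=1$, $\psi(y)=e^{sy}/(1+y^2)$ and $l=n^{-1/4}$. The left side of (2) is then
$$e^{nl^2/2}\int\frac{e^{-(y+nl)^2/(2n)}}{1+y^2}\,dy\ \ge\ c\,n^{-3/2}e^{\sqrt n/2}\longrightarrow\infty.$$

**The Hölder targets of [14] are covered.** In case (I) they are continuous on $X$. In case (P) they are Hölder for the Hilbert metric, so they are bounded, Borel, and continuous off the set $\partial X$ of lines with a zero coordinate. It suffices to check that $\nu_s(\partial X)=0$.

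Choose $m$ such that $G_m$ is strictly positive with positive probability, and put $f=r_s1_{\partial X}$. Allowable matrices preserve strictly positive vectors. Hence $\kappa(s)^{-m}P_s^mf\le f$, with strict inequality on $\partial X$. Both sides have the same $\nu_s$-integral, so $\nu_s(\partial X)=0$.

**The non-arithmeticity convention.** In [14] the arithmeticity relation is printed with $h\in\Gamma$, and $d=1$ is allowed in the invertible case. The relation has to be read with $h\in\operatorname{supp}\mu$, as here, and dimension one needs a non-lattice assumption.

To see both points, let $d=1$ and let $\log g$ be uniform on $\{1,\sqrt2\}$. No relation holds on all of $\Gamma$, since it would force $t,\,t\sqrt2\in2\pi\mathbb Z$. Yet $\log G_n\in n+(\sqrt2-1)\mathbb Z$. The left side of (1) is thus constant as $nl$ ranges over certain intervals of fixed length, so (1) fails. When $d=1$ and $\log|g|$ is non-lattice, replacing $g$ by $|g|$ puts us in case (P).
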